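\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\glnq}{\mathrm{GL}_n(\mathbb{F}_q)}
\newcommand{\Mnq}{\mathcal{M}_{n,q}}
\numberwithin{equation}{section}

\title{The optimal rate and joint equidistribution for high traces of random matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a uniformly random element of $\glnq$. Gorodetsky and Kovaleva proved that $\Tr(g^k)$ equidistributes on $\FF_q$ when $\log k=o(n^2)$. We show that its total variation distance from the uniform distribution is $O((1+\log_q k)/n^2)$, which squares their bound and is optimal. When $\log K/n\to\infty$ and $\log K=o(n^2)$, we find that the largest distance over $k\le K$ is asymptotic to $\lambda_q\log_q K/n^2$, for an explicit $\lambda_q$ which equals $1$ if $q$ is prime. In particular, equidistribution fails in every range $\log k\le cn^2$, as they predicted.

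We also show that any fixed number of traces $\Tr(g^{k_i})$, with no ratio of exponents a power of the characteristic, equidistribute jointly when $\log |k_i|\le n^2/(\log n)^{1+\varepsilon}$. Their work gives this for $\log k_i=o(n)$.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$ and let $g$ be a uniformly random element of $\glnq$. For $k\ge1$ we write
\[
\Delta(n,k):=\frac12\sum_{x\in\FF_q}\big|\PP(\Tr(g^k)=x)-q^{-1}\big|
\]
for the total variation distance of $\Tr(g^k)$ from the uniform distribution. Gorodetsky and Rodgers \cite{GR} proved that $\Delta(n,k)\to0$ when $k$ is at most a small multiple of $n$. Gorodetsky and Kovaleva \cite[Thm.~1.1]{GK} extended this to $\log k=o(n^2)$. Their proof gives
\begin{equation}\label{eq:old}
\Delta(n,k)\ll_q \frac{1+\log_q n+\sqrt{\log_q k}}{n},
\end{equation}
and we know of no later improvement in the range $k\ge q^n$. We prove three theorems about traces. The first replaces \eqref{eq:old} by its square and removes the term $\log_q n$.

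\begin{thm}\label{thm:rate}
For all $n,k\ge1$ and all $q$ we have, with an absolute implied constant,
\[
\Delta(n,k)\ll\frac{1+\log_q k}{n^2}.
\]
\end{thm}

This bound is attained, and we can identify the constant. Put $\Delta^*(n,K):=\max_{1\le k\le K}\Delta(n,k)$, and let $\lambda_q$ be the largest of the numbers
\begin{equation}\label{eq:lambda}
\frac{1-1/q}{1-1/p}\qquad\text{and}\qquad \frac{1-q_0/q}{1-1/a}\quad(q=q_0^a,\ a\ge2),
\end{equation}
where $q_0$ runs over the orders of the proper subfields of $\FF_q$. If $q$ is prime then $\lambda_q=1$.

\begin{thm}\label{thm:asymp}
Fix $q$. Let $K=K(n)$ satisfy $\log K/n\to\infty$ and $\log K/n^2\to0$. Then, as $n\to\infty$,
\[
\Delta^*(n,K)\sim\lambda_q\frac{\log_q K}{n^2}.
\]
\end{thm}

The example $k=|\glnq|$ shows that equidistribution can fail when $\log k$ is a large multiple of $n^2$. Gorodetsky and Kovaleva asked whether it holds throughout $\log k\le c_qn^2$ for some small $c_q>0$, and they expected that it does not \cite[\S1]{GK}. We confirm this.

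\begin{cor}\label{cor:range}
Fix $q$. For all large $n$ and all $K\ge q^n$ we have $\Delta^*(n,K)\asymp_q\min\{1,\log_q K/n^2\}$. In particular, given $K=K(n)$, the traces $\Tr(g^k)$ equidistribute uniformly for $k\le K$ if and only if $\log K=o(n^2)$.
\end{cor}

We do not claim that Theorem \ref{thm:rate} is sharp for $k<q^n$. For instance, the convergence is superexponential in the range of \cite{GR}.

Our third theorem concerns several traces at once. The relation $\Tr(g^{pk})=\Tr(g^k)^p$ forces a restriction on the exponents, and no other is needed.

\begin{thm}\label{thm:joint}
Fix $q$, $r\ge1$ and $\varepsilon>0$. Let $n\ge 2$ and let $k_1,\ldots,k_r$ be nonzero integers such that $k_i/k_j\notin p^{\ZZ}$ for $i\ne j$ and
\[
\log|k_i|\le \frac{n^2}{(\log n)^{1+\varepsilon}}\qquad(1\le i\le r).
\]
Then the total variation distance of $(\Tr(g^{k_1}),\ldots,\Tr(g^{k_r}))$ from the uniform distribution on $\FF_q^r$ is $O((\log n)^{-c})$. Here $c>0$ and the implied constant depend only on $q$, $r$ and $\varepsilon$.
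\end{thm}

This is an analogue, for very high powers, of the asymptotic independence of traces of unitary matrices due to Diaconis and Shahshahani \cite{DS}. For positive exponents with $\log k_i=o(n)$, joint equidistribution follows from \cite[Thm.~1.2]{GK}. That theorem allows linear combinations with any number of terms, and in that generality its range is optimal. Theorem \ref{thm:joint} shows that a bounded number of traces behaves much like a single trace. By Corollary \ref{cor:range} its range is optimal up to the factor $(\log n)^{1+\varepsilon}$. We have not been able to remove this factor; see Remark \ref{rem:loss}.

\subsection{Cancellation in character sums of high conductor}

Let $\Mnq$ be the set of monic polynomials of degree $n$ in $\FF_q[T]$, and let $\psi$ be a nontrivial additive character of $\FF_q$. As in \cite{GK}, put $\chi_{k,\psi}(f):=\psi(\sum_{x}x^{-k})$ if $T\nmid f$, the sum being over the roots of $f$ with multiplicity, and $\chi_{k,\psi}(f):=0$ otherwise. This is a Dirichlet character modulo $T^{k+1}$.

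For a general nonprincipal character to this modulus, the method of Montgomery and Vaughan \cite{MV} gives cancellation over $\Mnq$ when $\log k=o(n)$; see Bhowmick and L\^e \cite{BL}. In \cite[Thm.~1.5]{GK} the mean of $\chi_{k,\psi}$ is bounded by the right-hand side of \eqref{eq:old}. We square this bound too.

\begin{thm}\label{thm:char}
For all $n,k\ge1$ we have, with an absolute implied constant,
\[
q^{-n}\sum_{f\in\Mnq}\chi_{k,\psi}(f)\ll\frac{1+\log_q k}{n^2}.
\]
The same holds for $\mu\cdot\chi_{k,\psi}$, where $\mu$ is the M\"obius function.
\end{thm}

\subsection{Structure of the paper}

In Section \ref{sec:red} we express the law of the traces through the laws of field traces of powers in $\FF_{q^d}$, $d\le n$. From \cite{GK} we take the key observation that degree $d$ contributes little unless $\gcd(k,q^d-1)$ is large, and the idea of averaging the logarithm of this gcd over $d$. There the average is over dyadic ranges and is fed into a sieve. In Section \ref{sec:rate} we average over intervals of length about $\sqrt{\log_q k}$ and feed the result into an exact recursion. This proves Theorems \ref{thm:rate} and \ref{thm:char}, and shows that the bias comes from eigenvalues of degree close to $n$.

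In Section \ref{sec:asymp} we prove Theorem \ref{thm:asymp} and Corollary \ref{cor:range}. The constant $\lambda_q$ is the best ratio between the bias produced in one degree and its cost in $\log_q k$. We compute it using a theorem of Bourgain and Chang \cite{BC}.

In Section \ref{sec:joint} we prove Theorem \ref{thm:joint}. The new difficulty is that one might have $k_1\equiv p^{j}k_2 \bmod (q^d-1)$ for most $d$, with $j$ depending on $d$. Ruling this out is a quantitative relative of the problems of Schinzel \cite{Sch} and of Corrales-Rodrig\'a\~nez and Schoof \cite{CS}. We do so by the classical method of auxiliary polynomials.

\section{Reductions}\label{sec:red}

For a signed measure $\nu$ on a finite abelian group we write $\|\nu\|:=\sum_x|\nu(x)|$ and $\widehat\nu(\Psi):=\sum_x\nu(x)\Psi(x)$. The uniform measure is $U$ and a point mass is $\delta_x$. We write $\Tr_d$ for the trace from $\FF_{q^d}$ to $\FF_q$.

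\subsection{A recursion}

Given integers $k_1,\ldots,k_r$, let $\nu_n$ be the law of $(\Tr(g^{k_i}))_{i\le r}$, with $\nu_0=\delta_0$. Let $\rho_d$ be the law of $(\Tr_d(x^{k_i}))_{i\le r}$ for $x$ uniform in $\FF_{q^d}^\times$. The next lemma is a form of the cycle index of $\glnq$ (see \cite{Ful} and \cite[\S3]{GR}).

\begin{lem}\label{lem:rec}
For each character $\Psi$ of $\FF_q^r$ we have
\begin{equation}\label{eq:gf}
\sum_{n\ge0}\widehat{\nu_n}(\Psi)u^n=\exp\Big(\sum_{d\ge1}\widehat{\rho_d}(\Psi)\frac{u^d}{d}\Big).
\end{equation}
Consequently $n\nu_n=\sum_{d=1}^n\rho_d*\nu_{n-d}$ for $n\ge1$.
\end{lem}

\begin{proof}
For monic $f$ with $T\nmid f$ put $\chi(f):=\Psi((\sum_x x^{k_i})_{i\le r})$, summing over the roots of $f$. This function is completely multiplicative. Let $P$ run over the monic irreducibles other than $T$, and put $|P|=q^{\deg P}$. Grouping the elements of $\FF_{q^d}^\times$ by minimal polynomial gives
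\begin{equation}\label{eq:prime}
\sum_{\deg P\mid d}\deg P\cdot\chi(P)^{d/\deg P}=(q^d-1)\widehat{\rho_d}(\Psi).
\end{equation}
By the work of Reiner and Gerstenhaber (see \cite[Thm.~3.3]{GR} or \cite[\S2.3]{GK}), the probability that a random invertible matrix of size $\deg f$ has characteristic polynomial $f$ is multiplicative in $f$. Its value at $P^e$ is $|P|^{-e}\prod_{i\le e}(1-|P|^{-i})^{-1}$. Euler's identity gives
\[
\sum_{e\ge0}\frac{z^e|P|^{-e}}{\prod_{i\le e}(1-|P|^{-i})}=\prod_{j\ge1}(1-z|P|^{-j})^{-1}=\exp\Big(\sum_{i\ge1}\frac{z^i}{i(|P|^i-1)}\Big).
\]
Take $z=\chi(P)u^{\deg P}$, multiply over $P$ and use \eqref{eq:prime} to obtain \eqref{eq:gf}. The recursion follows by differentiation and Fourier inversion.
\end{proof}

\subsection{Gauss sums}

Until Section \ref{sec:joint} we take $r=1$ and $k_1=k\ge1$. Put
\[
\gamma_d:=\log_q\gcd(k,q^d-1),\qquad \theta_d:=\min\{1,\|\rho_d-U\|\},\qquad \Delta_n:=\tfrac12\|\nu_n-U\|,
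\]
so that $\Delta_n=\Delta(n,k)$. We have $\rho_d*\nu_j-U=\rho_d*(\nu_j-U)=(\rho_d-U)*(\nu_j-U)$. Hence
\begin{equation}\label{eq:ineq}
\tfrac12\|\rho_d*\nu_j-U\|\le\theta_d\Delta_j\qquad\text{and}\qquad n\Delta_n\le\sum_{d=1}^n\theta_d\Delta_{n-d}.
\end{equation}

For a finite field $E$, a subgroup $H\le E^\times$ and a nontrivial additive character $\psi$, we have the classical bound
\begin{equation}\label{eq:gauss}
\Big|\sum_{x\in H}\psi(x)\Big|\le|E|^{1/2}.
\end{equation}
The $k$th powers in $\FF_{q^d}^\times$ form a subgroup of index $q^{\gamma_d}$. So \eqref{eq:gauss}, Cauchy--Schwarz and Parseval give $\|\rho_d-U\|\le2q^{\gamma_d+(1-d)/2}$. Using the trivial bound $2$ when $d<3$, we get
\begin{equation}\label{eq:small}
\|\rho_d-U\|\le3\cdot2^{-d/6}\qquad\text{if }\gamma_d\le d/3.
\end{equation}
In particular $\theta_d\le3\gamma_d/d+3\cdot2^{-d/6}$ for all $d$.

\section{Proof of Theorems \ref{thm:rate} and \ref{thm:char}}\label{sec:rate}

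\subsection{A gcd sum in short intervals}

For $e\ge1$ let $w_e$ be the sum of $\log_q\ell$ over the prime powers $\ell^i$ ($i\ge1$, $\ell\neq p$) which divide $k$ and modulo which $q$ has order $e$. Then
\begin{equation}\label{eq:w}
\gamma_d=\sum_{e\mid d}w_e,\qquad \sum_{e\ge1}w_e\le\log_qk,\qquad 0\le w_e\le\gamma_e\le e.
\end{equation}
Write $\sigma_h(d):=\sum_{e\mid d,\,e<h}e$. The following is a local version of \cite[Lem.~3.6]{GK}.

\begin{lem}\label{lem:gcd}
If $D$ is contained in a set of $h$ consecutive positive integers, then
\[
\sum_{d\in D}\gamma_d\le\log_qk+\sum_{d\in D}\sigma_h(d)\le\log_qk+2h^2.
\]
\end{lem}

\begin{proof}
An integer $e\ge h$ divides at most one element of $D$, and an integer $e<h$ divides at most $2h/e$ of them. Now use \eqref{eq:w}.
\end{proof}

Let $m$ be any positive integer with $m^2\ge\log_qk$. If $I$ consists of at most $m$ consecutive integers, all at least $L>0$, then Lemma \ref{lem:gcd} and \eqref{eq:small} give
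\begin{equation}\label{eq:block}
\sum_{d\in I}\theta_d\ll\frac{m^2}{L}.
\end{equation}

\subsection{Solving the recursion}

\begin{lem}\label{lem:solve}
Suppose $0\le y_n\le1$ for $n\ge0$ and $ny_n\le\sum_{d=1}^n\theta_dy_{n-d}$ for $n\ge1$. Then $y_n\ll m^2/n^2$. Moreover, if $J$ is a positive integer and $t:=n/m\ge2J$, then
\begin{equation}\label{eq:tail}
\frac1n\sum_{Jm\le j<n}\theta_{n-j}y_j\ll\frac1{t^2}\Big(\frac1J+\frac{\log t}{t}\Big).
\end{equation}
The implied constants are absolute.
\end{lem}

\begin{proof}
We prove $y_n\le Am^2/n^2=A/t^2$ by induction on $n$, for a large absolute constant $A\ge4$. This is trivial if $t\le\sqrt A$, so assume $t>\sqrt A$. We split the sum $n^{-1}\sum_{0\le j<n}\theta_{n-j}y_j$ at $j=n/2$.

By \eqref{eq:block} we have $\sum_{d\le n/2}\theta_d\ll m+\sum_{1\le i\le t}m/i\ll m\log t$. For $n/2\le j<n$ we have $y_j\le4A/t^2$. So these $j$ contribute $O(At^{-3}\log t)$.

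Divide the $j<n/2$ into blocks $im\le j<(i+1)m$ with $i\ge0$. On each block the sum of $\theta_{n-j}$ is $O(m^2/n)$ by \eqref{eq:block}. So the $i$th block contributes $O(t^{-2}\min\{1,A/i^2\})$, the minimum being $1$ for $i=0$. Summing over $i$, we find
\[
y_n\ll\frac{A}{t^2}\Big(\frac{\log t}{t}+\frac1{\sqrt A}\Big)
\]
with an implied constant independent of $A$. As $t>\sqrt A$, this closes the induction when $A$ is large enough. With $A$ now fixed, the same two estimates hold for all $t\ge2$. Summing only over the blocks with $i\ge J$ gives \eqref{eq:tail}.
\end{proof}

Theorem \ref{thm:rate} follows from \eqref{eq:ineq} and Lemma \ref{lem:solve} with $m=1+\lfloor\sqrt{\log_qk}\rfloor$.

For Theorem \ref{thm:char}, note that $k$ and $-k$ give the same measure $\rho_d$. By the Euler product and \eqref{eq:prime},
\[
\sum_{n\ge0}u^nq^{-n}\sum_{f\in\Mnq}\chi_{k,\psi}(f)=\exp\Big(\sum_{d\ge1}(1-q^{-d})\widehat{\rho_d}(\psi)\frac{u^d}{d}\Big).
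\]
For $\mu\cdot\chi_{k,\psi}$ the exponent changes sign. Since $|\widehat{\rho_d}(\psi)|\le\theta_d$, differentiation shows in both cases that the absolute values of the coefficients satisfy the hypotheses of Lemma \ref{lem:solve}. \qed

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

In this section $q$ is fixed and implied constants may depend on it. Let $J$ be a positive integer, and put $h:=Jm$ and $I:=(n-h,n]\cap\ZZ$. If $t=n/m\ge2J$, then Lemma \ref{lem:rec}, \eqref{eq:ineq} and \eqref{eq:tail} give
\begin{equation}\label{eq:local}
\Big\|\nu_n-U-\frac1n\sum_{d\in I}(\rho_d*\nu_{n-d}-U)\Big\|\ll\frac{m^2}{n^2}\Big(\frac1J+\frac{\log t}{t}\Big).
\end{equation}

\subsection{The bias in a single degree}

\begin{thm}[Bourgain--Chang \cite{BC}]\label{thm:BC}
For each $\epsilon>0$ there is $\delta>0$ with the following property. Let $F$ be a finite field which is not a prime field. Let $N$ be a divisor of $|F|-1$ such that
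\[
\gcd\Big(N,\frac{|F|-1}{|F_1|-1}\Big)<\frac{|F|^{1-\epsilon}}{|F_1|}
\]
for every proper subfield $F_1$. Then $\sum_{x\in F}\psi(x^N)\ll_\epsilon|F|^{1-\delta}$ for every nontrivial additive character $\psi$ of $F$.
\end{thm}

If $H\le F^\times$ has index $N$, then the gcd above equals $(|F|-1)/((|F_1|-1)[H:H\cap F_1])$. So the theorem has the following consequence, for fixed $p$ and $\eta>0$ and as $|F|\to\infty$. If $[H:H\cap F_1]\ge|F|^\eta$ for all proper subfields $F_1$, then every nontrivial additive character of $F$ has mean $o(1)$ on $H$.

\begin{lem}\label{lem:cost}
As $d\to\infty$ we have $\frac12\|\rho_d-U\|\le\lambda_q\gamma_d/d+o(1)$, uniformly in $k$.
\end{lem}

\begin{proof}
Let $E=\FF_{q^d}$ and let $H$ be the group of $k$th powers in $E^\times$, so that $|H|\ge q^{d-\gamma_d-1}$. If $|H|\le q^{d/p}$ then $\gamma_d/d\ge1-1/p-1/d$, and the trivial bound $\frac12\|\rho_d-U\|\le1-1/q\le\lambda_q(1-1/p)$ suffices. So assume $|H|>q^{d/p}$.

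Fix $i_0$ with $2^{i_0}\ge2p$, and fix $0<\eta\le1/(2pi_0)$. Start with $F=E$. As long as $F$ has a proper subfield $F_1$ with $|H\cap F_1|>q^{-\eta d}|H\cap F|$, replace $F$ by $F_1$. After $i_0$ steps we would have $|H\cap F|>q^{d/(2p)}\ge|F|$, so the process stops earlier. For the final $F$, the group $H':=H\cap F$ satisfies $|H'|\ge q^{-i_0\eta d}|H|>q^{d/(2p)}$, and $[H':H'\cap F_1]\ge|F|^\eta$ for all proper subfields $F_1$ of $F$. From $|F|\ge|H'|$ we get
\begin{equation}\label{eq:index}
1-\frac1{[E:F]}\le\frac{\gamma_d}{d}+i_0\eta+\frac1d.
\end{equation}
Write $F\cap\FF_q=\FF_{q_0}$ and $q=q_0^a$. Let $F'$ be the compositum of $F$ and $\FF_q$, and let $b=[E:F']$. Then $[E:F]=ab$. Since $\eta$ can be taken arbitrarily small, by \eqref{eq:index} it is enough to prove
\begin{equation}\label{eq:goal}
\tfrac12\|\rho_d-U\|\le\lambda_q\Big(1-\frac1{ab}\Big)+o(1).
\end{equation}
If $p\mid b$, this follows again from the trivial bound. Suppose $p\nmid b$.

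The measure $\rho_d$ is the law of $\Tr_d(zy)$, where $z\in H$ and $y\in H'$ are independent and uniform. For given $z$, the set $W_z:=\Tr_d(zF)$ is an $\FF_{q_0}$-subspace of $\FF_q$. A nontrivial character of $W_z$ pulls back to a nontrivial character of $F$. So by Theorem \ref{thm:BC}, the law of $\Tr_d(zy)$ given $z$ is within $o(1)$ of the uniform measure on $W_z$. That measure has total variation distance $1-|W_z|/q$ from $U$, which is at most $1-q_0/q$ if $W_z\neq0$.

As $F$ spans $F'$ over $\FF_q$, we have $W_z=0$ if and only if $\Tr_{E/F'}(z)=0$. Let $z_0$ generate $H$. The periodic sequence $\Tr_{E/F'}(z_0^i)$ satisfies a linear recurrence of order $b$, and its value at $i=0$ is $b\ne0$. It therefore has no $b$ consecutive zeros, and $W_z\ne0$ with probability at least $1/b$. Thus
\[
\tfrac12\|\rho_d-U\|\le\Big(1-\frac1b\Big)\Big(1-\frac1q\Big)+\frac1b\Big(1-\frac{q_0}q\Big)+o(1).
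\]
By \eqref{eq:lambda} we have $1-1/q\le\lambda_q$ and $1-q_0/q\le\lambda_q(1-1/a)$, the latter trivially if $a=1$. This gives \eqref{eq:goal}.
\end{proof}

\subsection{A divisor sum}

The term $2h^2$ in Lemma \ref{lem:gcd} would affect the constant in Theorem \ref{thm:asymp}. It can be reduced when $D$ is sparse.

\begin{lem}\label{lem:div}
Let $n\to\infty$ with $h/\sqrt n\to\infty$ and $h/n\to0$. If $D\subseteq(n-h,n]$ is a set of $O(h^2/n)$ integers, then $\sum_{d\in D}\sigma_h(d)=o(h^2)$.
\end{lem}

\begin{proof}
Fix $0<\eta<1$ and put $Y=n/h$, so that $Y\to\infty$. The divisors $e\le\eta h$ contribute at most $2\eta h^2$. If $e\mid d$ and $\eta h<e<h$, then $d/e\in[Y/2,Y/\eta]$. Let $\tau(d)$ count the divisors of $d$ in this interval. We have
\[
\sum_{n-h<d\le n}\tau(d)^2\le\sum_{Y/2\le b,b'\le Y/\eta}\Big(\frac{h\gcd(b,b')}{bb'}+1\Big)\ll_\eta h\log Y+Y^2,
\]
because $\sum_{b,b'\le X}\gcd(b,b')\le\sum_{j\le X}j(X/j)^2\ll X^2\log X$ for $X\ge2$. Since $|D|\ll h/Y$, Cauchy--Schwarz shows that the divisors $e>\eta h$ contribute at most
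\[
h\sum_{d\in D}\tau(d)\ll_\eta h^2\sqrt{\frac{\log Y}{Y}}+h\sqrt n=o(h^2).
\]
Now let $\eta\to0$.
\end{proof}

\subsection{The upper bound}

Put $\kappa=\log_qK$ and $m=\lceil\sqrt\kappa\rceil$, and fix $J$. Then $t\to\infty$ and $h=Jm$ satisfies the hypotheses of Lemma \ref{lem:div}. Let $k\le K$ and $D:=\{d\in I:\gamma_d>d/3\}$. Lemma \ref{lem:gcd} gives $|D|\ll_J\kappa/n$. Lemmas \ref{lem:gcd} and \ref{lem:div} then give $\sum_{d\in D}\gamma_d\le(1+o(1))\kappa$.

By \eqref{eq:small} the $d\in I\setminus D$ make an exponentially small contribution to \eqref{eq:local}. By Lemma \ref{lem:cost},
\[
\sum_{d\in D}\tfrac12\|\rho_d*\nu_{n-d}-U\|\le\sum_{d\in D}\tfrac12\|\rho_d-U\|\le\frac{\lambda_q}{n-h}\sum_{d\in D}\gamma_d+o(|D|)\le(\lambda_q+o(1))\frac\kappa n.
\]
So \eqref{eq:local} yields $\Delta(n,k)\le(\lambda_q+O(1/J)+o(1))\kappa/n^2$, uniformly for $k\le K$. Let $J\to\infty$.

\subsection{The lower bound}

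Keep $\kappa$, $m$ and $J$ as above. We make one of two choices, according to where the maximum in \eqref{eq:lambda} is attained.
\begin{enumerate}
\item If $\lambda_q=(1-1/q)/(1-1/p)$, put $a=p$ and $S=\{0\}$, and call $d$ admissible if $p\mid d$.
\item Otherwise $\lambda_q=(1-q_0/q)/(1-1/a)$ with $q=q_0^a$. Put $S=\FF_{q_0}$, and call $d$ admissible if $d\equiv1\bmod a$.
\end{enumerate}
In both cases $\lambda_q=(1-|S|/q)/(1-1/a)$. For admissible $d$, the field $\FF_{q^d}$ has a subfield of order $q^{d/a}$, and $\Tr_d$ maps this subfield into $S$. In the first case this is because $p$ divides the degree of the extension. In the second it is because $\gcd(a,d)=1$, so that $\Tr_d$ restricts to the trace from $\FF_{q_0^d}$ to $\FF_{q_0}$.

Fix $0<\eta<1$ and let $h_0=\lfloor(1-\eta)a^2\kappa/((a-1)n)\rfloor$. Then $h_0\to\infty$ and $h_0=o(m)$. Let $D_0$ be the set of admissible $d\in(n-h_0,n]$, so that
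\[
|D_0|\sim\frac{1-\eta}{1-1/a}\cdot\frac\kappa n.
\]
Let $k$ be the least common multiple of the numbers
\[
q^e-1\quad(1\le e<h_0)\qquad\text{and}\qquad\frac{q^d-1}{q^{d/a}-1}\quad(d\in D_0).
\]
Then $\log_qk\le h_0^2+|D_0|((1-1/a)n+1)=(1-\eta+o(1))\kappa$, so $k\le K$ for large $n$.

Let $d\in D_0$. All $k$th powers in $\FF_{q^d}$ lie in the subfield of order $q^{d/a}$, so $\rho_d$ is supported on $S$. Since $n-d<h_0$, every eigenvalue of an invertible matrix of size $n-d$ has $k$th power $1$, so $\nu_{n-d}=\delta_{n-d}$. As $d\in S$ when viewed in $\FF_q$, the measure $\rho_d*\nu_{n-d}$ is supported on $n+S$.

Now let $d\in I\setminus D_0$, and suppose $e\mid d$ and $w_e>0$. Each prime power dividing $k$ divides $q^{d'}-1$ for some $d'<h_0$ or $d'\in D_0$. So $e$ divides such a $d'$. Hence either $e<h_0$, or $e$ divides the nonzero integer $d-d'$ with $d'\in D_0$. In both cases $e<h$, and therefore $\gamma_d\le\sigma_h(d)$.

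The set $D:=\{d\in I\setminus D_0:\gamma_d>d/3\}$ has $O_J(\kappa/n)$ elements by Lemma \ref{lem:gcd}. Lemma \ref{lem:div} then gives $|D|n/6\le\sum_{d\in D}\sigma_h(d)=o(\kappa)$, that is, $|D|=o(\kappa/n)$. The remaining $d\in I$ are negligible by \eqref{eq:small}. Evaluating the measure in \eqref{eq:local} on the set $n+S$, we obtain
\[
\Delta(n,k)\ge\nu_n(n+S)-\frac{|S|}q=\frac{|D_0|}{n}\Big(1-\frac{|S|}q\Big)+(O(1/J)+o(1))\frac{\kappa}{n^2}.
\]
The main term is $(1-\eta+o(1))\lambda_q\kappa/n^2$. Letting $J\to\infty$ and $\eta\to0$ completes the proof of Theorem \ref{thm:asymp}. \qed

\subsection{Proof of Corollary \ref{cor:range}}

The upper bound is Theorem \ref{thm:rate}. For the lower bound, consider first $k=q^n-1$ and $m=\lceil\sqrt n\rceil$. Here $\rho_n=\delta_n$. For fixed $J$, large $n$ and every other $d\in I$ we have $\gamma_d\le\gcd(d,n)<h\le d/3$. So \eqref{eq:small} and \eqref{eq:local} give
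\begin{equation}\label{eq:one}
\Delta(n,q^n-1)\sim(1-1/q)/n.
\end{equation}
Suppose that $\Delta^*(n,K)=o(\min\{1,\log_qK/n^2\})$ along a sequence with $n\to\infty$ and $K\ge q^n$. By \eqref{eq:one} we have $\log K/n\to\infty$. By Theorem \ref{thm:asymp}, which applies along any subsequence, $\log K/n^2$ is bounded away from $0$. Put $\xi=\max\{\Delta^*(n,K)^{1/2},n^{-1/2}\}$, which tends to $0$. For large $n$, Theorem \ref{thm:asymp} gives
\[
\xi^2\ge\Delta^*(n,K)\ge\Delta^*(n,q^{\xi n^2})\sim\lambda_q\xi,
\]
a contradiction. The last assertion of the corollary follows from this estimate and Theorem \ref{thm:rate}. \qed

\section{Proof of Theorem \ref{thm:joint}}\label{sec:joint}

\subsection{Sparse exponential sums}

Over prime fields, Bourgain \cite{Bou} obtained a power saving for exponential sums with sparse polynomials. A constant saving is enough for us. It follows from an elementary argument in the style of Goursat's lemma.

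\begin{lem}\label{lem:sparse}
Let $E$ be a sufficiently large finite field of characteristic $p$. Let $k_1,\ldots,k_r$ be integers such that
\begin{enumerate}
\item[(a)] $\gcd(k_i,|E|-1)\le|E|^{1/5}$ for all $i$;
\item[(b)] $k_i\not\equiv p^jk_{i'}\bmod(|E|-1)$ for all $i\ne i'$ and $j\ge0$.
\end{enumerate}
For $c\in E^r$ put $f_c(x):=\Tr_{E/\FF_p}(\sum_ic_ix^{k_i})$. If $c\ne0$ and $x$ is uniform in $E^\times$, then
\[
\big|\EE\, e^{2\pi\mathrm{i} f_c(x)/p}\big|\le1-p^{-2}12^{1-r}.
\]
\end{lem}

\begin{proof}
We may assume $c_1\ne0$. In the ring $E^r$, let $V_s$ be the set of sums of at most $s$ elements of the form $\pm(y^{k_1},\ldots,y^{k_r})$ with $y\in E^\times$. Then $V_sV_{s'}\subseteq V_{ss'}$. Put $\wt(c):=\min_{z\in\FF_p}\PP(f_c(x)\ne z)$. This function is subadditive, and it is unchanged when $c$ is multiplied by $\pm(y^{k_1},\ldots,y^{k_r})$. Hence $\wt(cv)\le s\,\wt(c)$ for $v\in V_s$.

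Let $H_i$ be the group of $k_i$th powers in $E^\times$. By \eqref{eq:gauss} and Parseval, each element of $E$ is a sum of three elements of $H_i$ in at least $|H_i|^3/|E|-|E|^{1/2}|H_i|$ ways. This number is positive by (a). So $V_3$ projects onto $E$ in each coordinate.

We claim that for each $i\ne1$ some $v\in V_{12}$ has $v_i=0$ and $v_1\ne0$. Suppose not. For $v,v',v''\in V_3$, the elements $v-v'$, $v+v'-v''$ and $vv'-v''$ lie in $V_{12}$. So the rule $v_i\mapsto v_1$ ($v\in V_3$) is a well-defined map $E\to E$ which is additive and multiplicative. It sends $y^{k_i}$ to $y^{k_1}$, and in particular $1$ to $1$. It is therefore a power of the Frobenius map, which contradicts (b).

The product of these $r-1$ elements is some $v=(v_1,0,\ldots,0)\in V_{12^{r-1}}$ with $v_1\ne0$. By \eqref{eq:gauss}, $f_{cv}$ takes each value with probability at most $1/p+|E|^{1/2}/|H_1|\le3/4$. Hence $\wt(c)\ge12^{1-r}/4$.

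Finally, let $x'$ be an independent copy of $x$. Then $\PP(f_c(x)\ne f_c(x'))\ge\wt(c)$, and distinct $p$th roots of unity are at distance at least $4/p$. So
\[
\big|\EE\, e^{2\pi\mathrm{i} f_c(x)/p}\big|^2=1-\tfrac12\EE\big|e^{2\pi\mathrm{i} f_c(x)/p}-e^{2\pi\mathrm{i} f_c(x')/p}\big|^2\le1-8p^{-2}\wt(c),
\]
and the lemma follows.
\end{proof}

\subsection{A quantitative support problem}

The next proposition shows that (b) rarely fails. We write $\varphi$ for Euler's function and $\Phi_d$ for the $d$th cyclotomic polynomial.

\begin{prop}\label{prop:support}
Let $L\ge2$ and let $Q\ge L^{400}$ be a power of $p$. Let $k_1,k_2$ be nonzero integers of absolute value at most $K$, with $k_1/k_2\notin p^\ZZ$. Let $D$ be the set of odd $d\in(L,2L]$ such that $k_1\equiv p^jk_2\bmod(Q^d-1)$ for some $j\ge0$. Then, with an absolute implied constant,
\[
\sum_{d\in D}\varphi(d)\ll1+\log_QK.
\]
\end{prop}

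\begin{proof}
For each $d\in D$ choose such a $j$ and write $p^j=c_dQ^{j_d}$, where $c_d$ is a power of $p$ with $1\le c_d<Q$. Split $D$ into $100$ classes according to $\lfloor100\log_Qc_d\rfloor$. It suffices to treat one class, which we again call $D$. Absorbing the least $c_d$ into $k_2$, we may assume that $|k_1|,|k_2|\le KQ$ and that
\begin{equation}\label{eq:cong}
k_1\equiv c_dQ^{j_d}k_2\bmod(Q^d-1),\qquad c_d\in p^\ZZ,\qquad1\le c_d\le Q^{1/100}\qquad(d\in D).
\end{equation}
Let $Z$ be the set of complex roots of unity whose order lies in $D$, and let $N=|Z|=\sum_{d\in D}\varphi(d)\le4L^2$. We assume $N\ge100(1+\log_QK)$ and derive a contradiction.

For $\zeta\in Z$ of order $d$ put $y(\zeta):=c_d\zeta^{j_d}$. Let $W_i$ be the space of pairs $(A,B)$ of polynomials in $\QQ[T]$ of degree less than $i$ such that
\begin{equation}\label{eq:interp}
A(\zeta)+y(\zeta)B(\zeta)=0\qquad\text{for all }\zeta\in Z.
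\end{equation}
Put $b=\lfloor N/13\rfloor$ and $M=N-b$.

\medskip\noindent\emph{Step 1: every $(A,B)\in W_M$ satisfies}
\begin{equation}\label{eq:vanish}
k_2A(Q)+k_1B(Q)=0.
\end{equation}
By the nonvanishing of Vandermonde determinants, \eqref{eq:interp} is equivalent to the $N$ equations
\[
\sum_{\zeta\text{ of order }d}\zeta^l\big(A(\zeta)+y(\zeta)B(\zeta)\big)=0\qquad(d\in D,\ 0\le l<\varphi(d)).
\]
These are linear equations in the coefficients of $A$ and $B$. Their coefficients are Ramanujan sums multiplied by $1$ or $c_d$, so they are integers of absolute value at most $2LQ^{1/100}$. Hence $\dim W_M\ge2M-N$. By Cramer's rule and Hadamard's inequality, $W_M$ is spanned by pairs with integer coefficients of absolute value at most
\begin{equation}\label{eq:height}
(N^{1/2}\cdot2LQ^{1/100})^N\le(4L^2Q^{1/100})^N\le Q^{N/50}.
\end{equation}

Take such a pair. For $d\in D$, the polynomial $\Phi_d$ divides $A+c_dT^{j_d}B$ in $\ZZ[T]$. By \eqref{eq:cong}, $\Phi_d(Q)$ therefore divides $k_2A(Q)+k_1B(Q)$. If a prime $\ell$ divides $\Phi_d(Q)$, then $d$ is a power of $\ell$ times the order of $Q$ modulo $\ell$ (see e.g.\ \cite[Lem.~3.7]{GK}). Since $D\subseteq(L,2L]$, the numbers $\Phi_d(Q)$ are thus pairwise coprime. Their product is at least $(Q-1)^N\ge Q^{0.99N}$. On the other hand,
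\[
|k_2A(Q)+k_1B(Q)|\le2KQ\cdot Q^{N/50}\cdot Q^{M}\le2KQ^2\cdot Q^{0.95N}\le Q^{0.98N}.
\]
So \eqref{eq:vanish} holds on a spanning set, and hence on all of $W_M$.

\medskip\noindent\emph{Step 2: there is a solution of small degree.}
For $1\le i\le M$, evaluation at $Q$ maps $W_i$ into a line in $\QQ^2$, by \eqref{eq:vanish}. Since $Q\notin Z$, its kernel is $(T-Q)W_{i-1}$. So $\dim W_i\le\dim W_{i-1}+1$, and
\[
\dim W_{b+1}\ge(2M-N)-(M-b-1)=1.
\]
Choose a nonzero $(A,B)\in W_{b+1}$ with $\max\{\deg A,\deg B\}$ minimal. Then $(A(Q),B(Q))\ne(0,0)$. Neither $A$ nor $B$ is zero, since otherwise the other would have $N>b$ roots.

\medskip\noindent\emph{Step 3: the quotient $R:=-A/B$ is a monomial.}
The elements of $D$ are odd, so squaring preserves the order of each $\zeta\in Z$. Thus $y(\zeta^4)y(\zeta)^2=y(\zeta^2)^3$. By \eqref{eq:interp}, the polynomial
\[
A(T^4)A(T)^2B(T^2)^3-B(T^4)B(T)^2A(T^2)^3
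\]
vanishes on $Z$. Its degree is at most $12b<N$, so it is zero. This says that $R_1(T):=R(T^2)/R(T)$ satisfies $R_1(T^2)=R_1(T)^2$.

It follows that the set of zeros and poles of $R_1$ in $\CC^\times$ contains both square roots of each of its elements. Being finite, it is empty. The identity $R(T^2)=R_1(T)R(T)$ now lets us apply the same argument to $R$. Hence $R=cT^e$ with $c\in\QQ^\times$ and $e\in\ZZ$.

\medskip
To conclude, pick $\zeta\in Z$ with $B(\zeta)\ne0$, of order $d$ say. Then $c\zeta^e=c_d\zeta^{j_d}$. So $c/c_d$ is a rational root of unity of odd order, and $c=c_d$. Since $A=-cT^eB$ and $(A(Q),B(Q))\ne(0,0)$, we have $B(Q)\ne0$. Now \eqref{eq:vanish} gives $k_1/k_2=c_dQ^e\in p^\ZZ$, a contradiction.
\end{proof}

\subsection{Conclusion of proof of Theorem \ref{thm:joint}}

Implied constants may now depend on $q$, $r$ and $\varepsilon$. We may assume that $\varepsilon\le1$ and that $n$ is large. Put
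\[
\kappa=\frac{n^2}{(\log n)^{1+\varepsilon}},\qquad Y=(\log n)^{\varepsilon/4}.
\]
Call $d$ \emph{good} if $E=\FF_{q^d}$ satisfies the hypotheses of Lemma \ref{lem:sparse}. We claim that for $n/Y\le X\le n$ there are $\gg X$ good integers in $(X/2,X]$.

Let $\mathcal S$ be the set of primes in $(600\log n,600Y\log n]$. By Mertens' theorem, $\beta:=\sum_{s\in\mathcal S}1/s$ tends to $\log(1+\varepsilon/4)$. Let $\mathcal D$ be the set of odd $d\in(X/2,X]$ with a prime factor in $\mathcal S$. By Bonferroni's inequality,
\[
|\mathcal D|\ge\frac X4\Big(\beta-\frac{\beta^2}2\Big)-O(|\mathcal S|^2)\gg X.
\]
We show that each of (a) and (b) fails for only $o(X)$ elements of $\mathcal D$.

For (a), apply Lemma \ref{lem:gcd} to $|k_i|$ on intervals of length $\lceil\sqrt\kappa\rceil=o(X)$. This gives
\[
\sum_{X/2<d\le X}\log_q\gcd(k_i,q^d-1)\ll X\sqrt\kappa.
\]
So (a) fails for $O(\sqrt\kappa)=o(X)$ values of $d$.

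For (b), fix $s\in\mathcal S$ and $i\ne i'$, and consider $d=sd'\in\mathcal D$. Apply Proposition \ref{prop:support} to $k_i$ and $k_{i'}$, with $L=X/(2s)$ and $Q=q^s\ge n^{400}$. The sum of $\varphi(d')$ over those $d'$ for which this pair violates (b) is $O(\kappa/s)$. Each $\varphi(d')$ is $\gg X/(s\log\log n)$, so there are $O(\kappa\log\log n/X)$ such $d'$. Summing over $s$, $i$ and $i'$, we see that (b) fails for
\[
\ll\frac{Y\kappa\log n\log\log n}{X}\le X\frac{Y^3\log\log n}{(\log n)^{\varepsilon}}=o(X)
\]
elements of $\mathcal D$. This proves the claim. Summing over dyadic $X$, we obtain
\begin{equation}\label{eq:good}
\sum_{d\le n,\ d\text{ good}}\frac1d\gg\log Y\gg\log\log n.
\end{equation}

Let $\Psi$ be a nontrivial character of $\FF_q^r$. Then $\widehat{\rho_d}(\Psi)$ is the mean in Lemma \ref{lem:sparse} for $E=\FF_{q^d}$ and some nonzero $c\in\FF_q^r$. So $1-|\widehat{\rho_d}(\Psi)|\gg1$ for good $d$. We finish as in the sieve bound \cite[Lem.~3.5]{GK}. By Lemma \ref{lem:rec},
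\[
n|\widehat{\nu_n}(\Psi)|\le\sum_{j<n}|\widehat{\nu_j}(\Psi)|\le\exp\Big(\sum_{d\le n}\frac{|\widehat{\rho_d}(\Psi)|}{d}\Big)\ll n\exp\Big(-\sum_{d\le n}\frac{1-|\widehat{\rho_d}(\Psi)|}{d}\Big).
\]
The second inequality comes from truncating the exponent in \eqref{eq:gf} to $d\le n$, taking absolute values of its coefficients and setting $u=1$. By \eqref{eq:good}, $\widehat{\nu_n}(\Psi)$ is bounded by a negative power of $\log n$, up to a constant. The theorem follows by Fourier inversion. \qed

\begin{remark}\label{rem:loss}
The logarithmic loss in Theorem \ref{thm:joint} comes from \eqref{eq:height}, which requires $Q$ to exceed a power of $L$. This confines us to degrees $d$ with a divisor $s\gg\log n$, and to working in base $q^s$. We do not know whether joint equidistribution holds in the full range $\log|k_i|=o(n^2)$ when $r\ge2$.
\end{remark}

\end{document}
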